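# Prophet Inequality with Multiple Choices: The Optimal Loss from a Single Query

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prophet inequality problem in which a gambler may accept $k$ of $n$ online values and keeps the best one. For i.i.d. values, Harb [Har25] and Har-Peled et al. [HHL24] showed that the maximum can be caught except with probability $O(k^{-k/5})$, and the latter showed that a failure probability of roughly $k^{-k}$ is unavoidable. We close this gap. The optimal failure probability and the optimal loss in the competitive ratio are both
$$\Big(\frac{e}{k}\big(\ln\ln k+\ln\ln\ln k+1+o(1)\big)\Big)^k .$$
The bound is achieved with a single quantile query, even for non-identical distributions in random order. The matching impossibility result holds even for a known i.i.d. distribution. Both results extend to overbooking, where the gambler keeps the best $\ell$ accepted values and $k/\ell\to\infty$. Finally, for every fixed $k$, we determine the optimal probability of catching the maximum in random order and show that it equals the i.i.d. value.

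## 1 Introduction

A prophet inequality compares a gambler, who decides on independent random values as they arrive, with a prophet, who sees them all in advance. With one choice, the gambler can secure $1/2$ of the prophet's expected reward [KS78]. For i.i.d. values the optimal fraction is about $0.745$ [HK82, CFH+17].

Many decisions allow a few provisional choices. An employer may hold several applicants, and a seller may overbook. Gilbert and Mosteller [GM66] studied the probability of catching the maximum with several choices. Assaf and Samuel-Cahn [AS00] introduced the corresponding prophet inequality, now called *Top-1-of-$k$*, in which the gambler accepts up to $k$ values and receives the largest. Ezra et al. [EFN18] generalized it to the *$\ell$-out-of-$k$* problem, in which she receives the sum of the $\ell$ largest accepted values. The competitive ratio tends to one as $k$ grows, and the basic question is the rate.

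> *How small can the loss be with $k$ choices, and how much must the gambler know to attain it?*

For arbitrary distributions in adversarial order, Ezra et al. obtained a loss of $O(e^{-k/6})$, which Har-Peled et al. [HHL24] improved to $e^{-k/e+o(k)}$. For i.i.d. values the loss is super-exponentially small. Harb [Har25] achieved $k^{-k/5}$. Har-Peled et al. bounded the probability of missing the maximum by $O(k^{-k/5})$ from above and by roughly $k^{-k}$ from below. To our knowledge, the constant in the exponent has remained open for both objectives.

We use the query model of Li, Wu and Wu [LWW22], and our rule resembles their observe-and-accept algorithm for the single-choice problem. That algorithm obtains one threshold from a quantile query and a second one, at no cost, from the largest value observed. We show that with many choices this combination is as good as full knowledge of the distributions, up to lower-order terms.

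Further related works are discussed in Appendix A.

### 1.1 Our Contribution

**A Single Query Is Asymptotically Optimal.** Let $r=k/\ell$. As $r\to\infty$, we prove that the optimal loss in the $\ell$-out-of-$k$ problem is
$$\Big(\frac{e}{r}\big(\ln\ln r+\ln\ln\ln r+1+o(1)\big)\Big)^k. \tag{1.1}$$
The same formula gives the optimal probability of missing one of the $\ell$ largest values. Our algorithm makes one query and then lets the observed values raise the threshold. For $\ell=1$, rules of this type already appear in [Har25, HHL24]. What is new on the algorithmic side is the sharp analysis, which also covers non-identical distributions and every $\ell$.

**A Matching Upper Bound on the Ratio.** Our main technical contribution is that no algorithm beats (1.1), even on a known i.i.d. distribution. Among $k+1$ successive records, an algorithm must reject one. We charge it for the first such rejection, on the event that nothing comparable arrives later. A change of measure gives a bound on this charge that does not depend on which record is rejected. In particular, the failure probability $k^{-k}$ is not attainable for large $k$.

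**The Exact Value for Catching the Maximum.** For $\ell=1$ and every $k$, we express the optimal probability of catching the maximum in random order through an explicit recursion, and show that i.i.d. instances are the worst case. The case $k=1$ is due to Nuti [Nut22].

### 1.2 Organization of the Paper

Section 2 defines the model. Section 3 presents the algorithm and a first bound on its loss. Section 4 proves (1.1), and Section 5 treats fixed $k$. Section 6 lists the questions that remain.

## 2 Preliminaries

An instance consists of $n\ge k$ independent non-negative variables $x_i\sim D_i$ with finite means. As in [LWW22], the distributions have no mass points. The variables arrive in uniformly random order, and the algorithm irrevocably accepts at most $k$ of them. The instance is *i.i.d.* if all $D_i$ coincide.

Let $\mathsf{ALG}$ be the expected sum of the $\ell$ largest accepted values, and let $\mathsf{OPT}$ be the expected sum of the $\ell$ largest values overall. The *loss* of an algorithm is $1-\mathsf{ALG}/\mathsf{OPT}$. The algorithm *fails* if it does not accept all of the $\ell$ largest values.

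The *optimal loss* is the supremum, over instances, of the smallest loss of an algorithm that knows the distributions. The *optimal failure probability* is defined in the same way. Each may be taken over all instances or over i.i.d. instances.

**Query.** A query at $q\in(0,1)$ returns a value $v(q)$ such that $\frac1n\sum_i\Pr[x_i<v(q)]=q$. For i.i.d. instances this is the oracle of [LWW22].

**Asymptotics.** Throughout, we write
$$r=k/\ell,\qquad \gamma=\ln\ln r+\ln\ln\ln r .$$
Asymptotic notation refers to $r\to\infty$ and is uniform in $\ell$. Since $k\ge r$, both $\ln k$ and $k^{2/3}$ are $o(k/\gamma)$.

## 3 Warm-up Analysis and Techniques

### 3.1 The Algorithm

The algorithm has one parameter $L\ge\ell$, the expected number of values that pass the queried threshold.

> **Algorithm 1: Observe-and-Accept with $k$ Choices**
>
> 1. If $L<n$, query $\theta:=v(1-L/n)$. Otherwise set $\theta:=0$.
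> 2. Call an arriving value a *candidate* if it is at least $\theta$ and fewer than $\ell$ earlier values exceed it.
> 3. Accept the first $k$ candidates.

For $\ell=1$, the threshold at any time is the larger of $\theta$ and the maximum observed so far. The algorithm can fail only if fewer than $\ell$ values pass $\theta$ or there are more than $k$ candidates. We bound these two events in turn. For a parameter $w\ge1$ of the analysis, define
$$b=\ell w,\qquad \alpha=e^{-L}\Big(\frac{eL}{\ell}\Big)^{\ell},\qquad \beta=w^{-k}\Big(e\Big(1+\frac Lb\Big)\Big)^{b}. \tag{3.1}$$

### 3.2 Counting the Candidates

**Lemma 3.1.** *The probability that fewer than $\ell$ values are at least $\theta$ is at most $\alpha$.*

**Proof.** If $L\ge n$, the event is impossible. Otherwise the number $N$ of such values is a sum of independent indicators with total mean $L$. For $z=\ell/L\le 1$,
$$\Pr[N\le\ell]\le z^{-\ell}\,\mathbb E[z^N]\le z^{-\ell}e^{-L(1-z)}=\alpha.\qquad\blacksquare$$

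For $S\subseteq[n]$, let $R_S$ be the number of candidates when only the variables in $S$ are presented, with the same threshold $\theta$ and the same relative order.

**Lemma 3.2.** *For every $S\subseteq[n]$, we have $\Pr[R_S\ge k]\le\beta$.*

**Proof.** Condition on the values, and let $N$ be the number of variables in $S$ that are at least $\theta$. These variables arrive in uniformly random order, so their relative ranks upon arrival are independent. The $j$-th of them is a candidate with probability $\min\{1,\ell/j\}$. Hence
$$\mathbb E[w^{R_S}\mid N]\le\prod_{j=1}^N\Big(1+\frac bj\Big)\le e^{\varphi(N)},\qquad \varphi(N):=\int_0^N\ln\Big(1+\frac bt\Big)dt .$$
Let $s=\varphi'(L)=\ln(1+b/L)$. The function $\varphi$ is concave, and $\varphi(L)=sL+b\ln(1+L/b)$. Its tangent at $L$ gives
$$\varphi(N)\le sN+b\ln(1+L/b).$$
Since $N$ is a sum of independent indicators with total mean at most $L$, we have $\mathbb E[e^{sN}]\le e^{L(e^s-1)}=e^b$. Therefore $\mathbb E[w^{R_S}]\le(e(1+L/b))^b$, and Markov's inequality completes the proof. $\blacksquare$

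### 3.3 Bounding ALG and OPT

A small failure probability does not by itself imply a small loss, because $\mathsf{OPT}$ may come from rare and very large values. We therefore compare the two rewards level by level.

**Lemma 3.3.** *The failure probability and the loss of Algorithm 1 are both at most $\alpha+(1+L)\beta$.*

**Proof.** Write $R=R_{[n]}$. If at least $\ell$ values pass $\theta$ and $R\le k$, then each of the $\ell$ largest values is a candidate and is accepted. So the failure probability is at most $\alpha+\beta$.

For $t>0$, let $N_t$ be the number of values that are at least $t$, and let $M_t$ be the number of these that are accepted. Set $\mathsf{OPT}_t=\mathbb E[\min\{\ell,N_t\}]$ and $\mathsf{ALG}_t=\mathbb E[\min\{\ell,M_t\}]$. These integrate over $t$ to $\mathsf{OPT}$ and $\mathsf{ALG}$.

If $t\le\theta$, the first paragraph gives $\mathsf{ALG}_t\ge(1-\alpha-\beta)\ell$, while $\mathsf{OPT}_t\le\ell$. Hence $\mathsf{OPT}_t-\mathsf{ALG}_t\le(\alpha+\beta)\mathsf{OPT}_t$.

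If $t>\theta$, let $\mu=\mathbb E[N_t]\le L$. When $R\le k$, we have $\min\{\ell,M_t\}=\min\{\ell,N_t\}$. Deleting a variable cannot destroy any other candidate, so $R\le R_{[n]\setminus\{i\}}+1$. Moreover, $R_{[n]\setminus\{i\}}$ is independent of $x_i$. By Lemma 3.2,
$$\mathsf{OPT}_t-\mathsf{ALG}_t\le\sum_i\Pr[x_i\ge t,\ R>k]\le\sum_i\Pr[x_i\ge t]\cdot\Pr[R_{[n]\setminus\{i\}}\ge k]\le\beta\mu .$$
On the other hand, $\mathsf{OPT}_t\ge1-e^{-\mu}\ge\mu/(1+\mu)\ge\mu/(1+L)$. Integrating the two cases over $t$ proves the lemma. $\blacksquare$

Choosing $L=k\ln r$ and $w=r$ already gives a loss of $r^{-(1-o(1))k}$. This improves the constant in the exponent from $1/5$ to $1$. In the next section we tune $w$ and show that the resulting bound cannot be improved.

## 4 The Optimal Loss using a Single Query

**Theorem 4.1.** *As $r=k/\ell\to\infty$, the following hold.*

1. *On every instance, Algorithm 1 with $L=k\ln r$ has loss and failure probability at most $\big(\frac er(\gamma+1+o(1))\big)^k$.*
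2. *For every $n\ge k^3$, there is an i.i.d. instance on which every algorithm has loss and failure probability at least $\big(\frac er(\gamma+1-o(1))\big)^k$.*

*Consequently, the optimal loss and the optimal failure probability are both given by (1.1), over all instances and over i.i.d. instances.*

We prove the first part in Section 4.1 and the second in Sections 4.2–4.4.

### 4.1 Lower Bounding the Competitive Ratio

Take $w=r/\gamma$ in (3.1), so that $b=k/\gamma$ and $L/b=\gamma\ln r$. Since $\ln(1+\gamma\ln r)=\gamma+o(1)$,
$$\beta^{1/k}=\frac\gamma r\exp\Big(\frac{1+\ln(1+\gamma\ln r)}{\gamma}\Big)=\frac{e\gamma}{r}\exp\Big(\frac{1+o(1)}{\gamma}\Big).$$
We also have $\alpha^{1/k}=\frac1r(er\ln r)^{1/r}=(1+o(1))/r$, so $\alpha\le\beta$ for large $r$. Lemma 3.3 thus bounds both quantities by $(2+L)\beta$.

Since $\ln(2+L)=O(\ln k)=o(k/\gamma)$, the factor $2+L$ is absorbed in the error term. Finally, $\gamma e^{(1+o(1))/\gamma}=\gamma+1+o(1)$. This proves the first part.

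**Remark.** The query does not have to be precise. Suppose we are given the quantile with $L=\lambda k$, for any $\lambda\in[\ln r,r]$. The same calculation with $w=r/\ln\lambda$ gives a loss of at most $((e+o(1))\ln\lambda/r)^k$.

### 4.2 The Hard Instance

Fix a constant $\eta\in(0,1/4)$. In the rest of this section, error terms may depend on $\eta$, and the parameters are
$$g=\gamma-3\eta,\qquad w=\frac rg,\qquad b=\ell w=\frac kg,\qquad A=(1+\eta)be^{g},\qquad h_0=A-b .$$
Note that $b\ge w\to\infty$ and $k/w=o(b)$. Recall that $e^\gamma=\ln r\cdot\ln\ln r$. Since $(1+\eta)e^{-3\eta}<1-\eta$, for large $r$ we have
$$A\le(1-\eta)\,k\ln r. \tag{4.1}$$

Draw *costs* $z_1,\dots,z_n$ independently and uniformly from $[0,n]$. Let $x_i=f(z_i)$, where
$$f(z)=\max\{0,\,1-z/h_0\}+1-z/n .$$
The function $f$ is strictly decreasing and takes values in $[0,2]$. Hence the distribution has no mass points and $\mathsf{OPT}\le2\ell$. For $z<z'\le h_0$, we have $f(z)-f(z')\ge(z'-z)/h_0$.

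For the analysis, we maintain a multiset of $\ell$ numbers, initially all equal to $h_0$. Its largest element is called the *bar*. An arrival whose cost is below the bar is a *record*, and its cost replaces one copy of the bar. Let $T_m$ and $y_m$ be the position and the cost of the $m$-th record, with $T_0=0$. Let $h_m$ be the bar just after that record.

It suffices to consider deterministic algorithms, since our bound then holds for each outcome of the random bits. Fix one. Let $F_m$ be the event that the $m$-th record exists and is the first record that the algorithm rejects.

**Lemma 4.1.** *For large $r$,*
$$\mathsf{OPT}-\mathsf{ALG}\ \ge\ \sum_{m=1}^{k+1}\mathbb E\big[\mathbf 1_{F_m}\Phi_m\big],\qquad\text{where }\ \Phi_m:=\frac{h_{m-1}-y_m}{2h_0}\,e^{-h_{m-1}} .$$

**Proof.** The events $F_m$ are disjoint, and $F_m$ is determined by the first $T_m$ arrivals. Given these arrivals, the probability that no later cost is below $h_{m-1}$ is at least $(1-h_{m-1}/n)^n\ge\frac12e^{-h_{m-1}}$. Here we use $n\ge k^3\ge4h_0^2$.

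Suppose that $F_m$ holds and no later cost is below $h_{m-1}$. Then at most $\ell$ arrivals in total have cost below $h_{m-1}$, and the rejected record is one of them. So the algorithm either keeps fewer than $\ell$ values or keeps a value of cost at least $h_{m-1}$. Adding the rejected record, or exchanging it for that value, gains at least $f(y_m)-f(h_{m-1})\ge(h_{m-1}-y_m)/h_0$. The prophet's reward exceeds the algorithm's by at least this amount. $\blacksquare$

### 4.3 A Change of Measure

Under the true law, $k+1$ records are very unlikely. We define a second law $Q$, under which they are typical. It generates the arrivals in $k+1$ stages. Stage $m$ proceeds as follows, with $h=h_{m-1}$.

- The waiting time $G_m=T_m-T_{m-1}\ge1$ is geometric with success probability $(h+b)/n$.
- The $G_m-1$ intervening costs are independent and uniform on $[h,n]$.
- The cost of the record is defined by $y_m+b=(h+b)e^{-E_m/w}$.

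Here the $E_m$ are independent standard exponential variables conditioned to lie in $[1/w,\sqrt w]$. This interval has probability $p=1-O(1/w)$. We write $W_m=E_1+\dots+E_m$.

An outcome of $Q$ is *valid* if $T_{k+1}\le n$ and all $y_m$ are positive. Such an outcome is a possible initial segment of the instance.

**Lemma 4.2.** *On valid outcomes, the ratio $\Lambda_m$ between the true density of the first $m$ stages and their density under $Q$ satisfies*
$$\Lambda_m\ge\Big(\frac pw\Big)^m e^{(1-1/w)W_m}\Big(1+\frac bn\Big)^{T_m-m}.$$

**Proof.** Consider one stage and drop the index. Given $(G,y)$, the intervening costs have the same distribution under both laws. The densities of $(G,y)$ under the true law and under $Q$ are, respectively,
$$\Big(1-\frac hn\Big)^{G-1}\frac1n\qquad\text{and}\qquad\Big(1-\frac{h+b}n\Big)^{G-1}\frac{h+b}n\cdot\frac{we^{-E}}{p\,(y+b)} .$$
We have $(y+b)/(h+b)=e^{-E/w}$ and $(n-h)/(n-h-b)\ge1+b/n$. So the ratio is at least $(1+b/n)^{G-1}(p/w)e^{(1-1/w)E}$. Multiplying over the stages gives the claim. $\blacksquare$

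**Lemma 4.3.** *With $Q$-probability $1-o(1)$, the outcome is valid and the following hold uniformly in $m\le k+1$:*

- (a) $W_m=m+o(b)$;
- (b) $h_m+b$ *and* $y_m+b$ *both equal* $(1+o(1))Ae^{-m/b}$;
- (c) $T_m/n=e^{-(k-m)/b}/(1+\eta)+o(1)$.

**Proof.** Each $E_m$ has mean $1+O(1/w)$ and variance $O(1)$. By Kolmogorov's maximal inequality, with probability $1-O(k^{-1/3})$,
$$\max_m|W_m-m|\le O(k/w)+k^{2/3}=o(b).$$
This gives (a). We condition on a sequence $(E_m)$ satisfying this bound, which determines all $h_m$ and $y_m$.

For (b), assign to a cost $z$ the *height* $\ln(A/(z+b))$. The $\ell$ stored numbers start at height zero, and the bar has the smallest height among them. Stage $m$ raises one smallest height by $E_m/w\le w^{-1/2}$. Hence the stored heights always lie within $w^{-1/2}$ of each other. Their average after stage $m$ is $W_m/(w\ell)=W_m/b=m/b+o(1)$. Both $h_m$ and $y_m$ are stored at that time, so (b) follows.

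In particular, $h_m+b$ and $y_m+b$ are at least $(1-o(1))(1+\eta)b>b$. Thus all $h_m$ and $y_m$ are positive.

For (c), the variables $G_m/n$ are conditionally independent, with means $1/(h_{m-1}+b)$ and variances at most $1/b^2$. The total variance is at most $(k+1)/b^2=o(1)$. Kolmogorov's inequality and (b) give, with probability $1-o(1)$ and uniformly in $m$,
$$\frac{T_m}n=(1+o(1))\sum_{i=0}^{m-1}\frac{e^{i/b}}A+o(1)=(1+o(1))\,\frac bA\,\big(e^{m/b}-1\big)+o(1).$$
Since $b/A=e^{-k/b}/(1+\eta)=o(1)$, this is (c). Taking $m=k+1$ shows that $T_{k+1}<n$, so the outcome is valid. $\blacksquare$

### 4.4 Upper Bound on the Competitive Ratio

Call an outcome *good* if it satisfies the conclusions of Lemma 4.3. The next lemma shows that on a good outcome no rejection is cheap. An early record is unlikely to remain among the best, whereas a late record is unlikely to be reached, and the parameters balance these two effects.

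**Lemma 4.4.** *On every good outcome and for every $1\le m\le k+1$,*
$$\Lambda_m\Phi_m\ge(e/w)^k\,e^{(1-2\eta-o(1))b}.$$

**Proof.** Let $j=k+1-m$, so that $0\le j\le k$. By (b), $h_{m-1}+b=(1+o(1))(1+\eta)be^{j/b}$. The function $j\mapsto(1+\eta)be^{j/b}$ is convex and equals $A$ at $j=k$. It is therefore at most $(1+\eta)b+jA/k$. With (4.1), we obtain
$$h_{m-1}\le(\eta+o(1))\,b+(1-\eta+o(1))\,j\ln r. \tag{4.2}$$

By (c), $T_m/n\ge T_{m-1}/n\ge1-\eta-j/b-o(1)$. Since $n\ge b(b+k+1)$ and $T_m\le n$,
$$(T_m-m)\ln\Big(1+\frac bn\Big)\ge\frac{(T_m-m)\,b}{n+b}\ge\frac{bT_m}n-1\ge(1-\eta-o(1))\,b-j .$$
Also $p^m=e^{-o(b)}$, and $(1-1/w)W_m=m-o(b)$ by (a). Substituting these into Lemma 4.2, and using $\ln w=o(b)$, gives
$$\ln\Lambda_m\ge-(k-j)\ln(w/e)+(1-\eta-o(1))\,b-j. \tag{4.3}$$

Since $E_m\ge1/w$, we have $h_{m-1}-y_m=(y_m+b)(e^{E_m/w}-1)\ge b/w^2$. Hence
$$\frac{h_{m-1}-y_m}{2h_0}\ge\frac1{4e^gw^2}=e^{-o(b)}. \tag{4.4}$$

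Combining (4.2), (4.3) and (4.4),
$$\ln(\Lambda_m\Phi_m)\ge-k\ln(w/e)+(1-2\eta-o(1))\,b+j\big(\ln w-2-(1-\eta+o(1))\ln r\big).$$
The coefficient of $j$ is positive for large $r$, because $\ln w=(1-o(1))\ln r$. $\blacksquare$

We can now finish the proof of Theorem 4.1. The algorithm accepts at most $k$ values, so every good outcome belongs to exactly one of $F_1,\dots,F_{k+1}$. We change measure in each term of Lemma 4.1 and discard the outcomes that are not good. By Lemmas 4.3 and 4.4,
$$\mathsf{OPT}-\mathsf{ALG}\ge\sum_{m=1}^{k+1}\mathbb E_Q\big[\mathbf 1_{\rm good}\mathbf 1_{F_m}\Lambda_m\Phi_m\big]\ge\frac12\,(e/w)^k\,e^{(1-2\eta-o(1))b}.$$

The prophet's reward never exceeds $2\ell$, and the two rewards coincide unless the algorithm fails. Thus the loss and the failure probability are both at least $(\mathsf{OPT}-\mathsf{ALG})/(2\ell)$. Since $\ln(4\ell)=o(b)$, their $k$-th roots are at least
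$$\frac{eg}r\exp\Big(\frac{1-2\eta-o(1)}g\Big)\ge\frac er\big(\gamma+1-5\eta-o(1)\big).$$
Letting $\eta$ tend to zero sufficiently slowly proves the second part of the theorem. $\blacksquare$

## 5 The Exact Value for Catching the Maximum

In this section $\ell=1$ and $k$ is arbitrary. Set $d_0\equiv\infty$. For $j\ge1$, let $d_j$ be the locally bounded solution of
$$d_j(a)=\int_0^a\frac1s\int_0^se^{s-y}\Big(\max\{d_j(y)-1,0\}+\min\{d_{j-1}(y),1\}\Big)\,dy\,ds. \tag{5.1}$$
This is a Volterra equation with a Lipschitz right-hand side. Its solution is therefore unique and is the limit of the Picard iteration started at zero.

**Theorem 5.1.** *For every $k$, the optimal probability of catching the maximum is*
$$p_k=\lim_{L\to\infty}e^{-L}\sum_{j=1}^kd_j(L),$$
*both over all instances and over i.i.d. instances.*

### 5.1 The Planar Problem

We use the planar Poisson form of the best-choice problem; see [Gne04] and, for two choices, [Tam80]. The points $(t,z)$ of a unit-rate Poisson process on $[0,1]\times[0,L]$ are revealed in order of their times $t$. The goal is to accept the point with the smallest cost $z$. A *record* is a point whose cost is the smallest so far, and its *area* is $z(1-t)$.

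**Lemma 5.1.** *The optimal success probability in the planar problem is $V_k(L)=e^{-L}\sum_{j\le k}d_j(L)$. There are thresholds $a_1\le a_2\le\cdots$ such that the following policy is optimal: with $j$ choices left, accept a record if and only if its area is at most $a_j$.*

**Proof.** A record of area $a$ is the last one with probability $e^{-a}$. Let $E$ be a standard exponential variable and $U$ an independent uniform variable on $[0,1]$. The next record exists if $E<a$, and its area is then $U(a-E)$. So the areas form a Markov chain, started at $L$, with kernel
$$(\mathcal K\phi)(a)=\int_0^ae^{s-a}\,\frac1s\int_0^s\phi(y)\,dy\,ds .$$
The chain terminates almost surely. Let $V_j(a)$ be the optimal success probability from $j$ choices among the future records. Then $V_0=0$ and
$$V_j=\mathcal K\big[\max\{e^{-y}+V_{j-1}(y),\ V_j(y)\}\big].$$

Put $d_j(a)=e^a(V_j(a)-V_{j-1}(a))\ge0$. Accepting is optimal exactly when $d_j(a)\le1$. For all $j\ge0$,
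$$V_j=\mathcal K\big[V_j(y)+e^{-y}\max\{1-d_j(y),0\}\big].$$
Subtracting this equation for $j-1$ from the one for $j$ yields (5.1).

The integrand in (5.1) is non-negative, so $d_j$ is non-decreasing. Hence the acceptance set is an interval $[0,a_j]$. The Picard iterates are monotone in $d_{j-1}$, and $d_1\le d_0$. By induction $d_{j+1}\le d_j$, and so $a_{j+1}\ge a_j$. $\blacksquare$

### 5.2 Proof of Theorem 5.1

We show that $V_k(L)$ is achievable on every instance, and that no algorithm exceeds $V_k(L)+e^{-L}+L^2/n$ on $n$ i.i.d. variables. Letting $n\to\infty$ and then $L\to\infty$ proves the theorem, including the existence of the limit.

**Achievability.** Let $F^*$ be the distribution function of $\max_ix_i$. Give $x_i$ the cost $Z_i=-\ln F^*(x_i)\in[0,\infty]$. The algorithm draws $n$ uniform times and assigns them to the arrivals in increasing order. It ignores costs above $L$ and runs the policy of Lemma 5.1.

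We analyze it by Poissonization, in the manner of [Har25, ENNV24]. The minimum of the $Z_i$ is a standard exponential variable, so $\prod_i\Pr[Z_i>s]=e^{-s}$. Each factor is positive and non-increasing, and hence continuous. We may thus realize $Z_i$ as the first point of a Poisson process with cumulative mean $-\ln\Pr[Z_i>s]$, independently for each $i$.

The union of these processes has unit rate. The finite real costs form a subset of its points that includes the smallest one. Therefore the $i$-th smallest real cost is at least the $i$-th smallest Poisson point, with equality for $i=1$.

For each rank $i$, give the real cost and the Poisson point of that rank the same independent uniform time. This produces the correct law on both sides. Whenever the real arrival of rank $i$ is a record of cost at most $L$, the Poisson point of rank $i$ is also a record, and its area is no larger.

By induction over time, the real algorithm always has at least as many choices left as the planar policy. Indeed, if the two counts are equal and the real algorithm accepts, then so does the planar policy. The two points of rank one have equal areas, and $a_j$ is non-decreasing in $j$. So the real algorithm catches the maximum whenever the planar policy succeeds.

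**Optimality.** For i.i.d. variables we may take the costs to be uniform on $[0,n]$. Suppose that an algorithm succeeds with probability $q$.

Divide the time axis of the planar problem into $n$ equal cells. For each cell, feed the algorithm the cost of the first point when it appears, and copy its decision. If a cell ends without a point, feed it a uniform number from $(L,n]$.

The number of points in a cell is Poisson with mean $L/n$. It is within total variation distance $(L/n)^2$ of a Bernoulli variable with the same mean. So, except with probability $L^2/n$, the simulation can be coupled with a true run in which no cell has a second point. In a true run, the smallest cost exceeds $L$ with probability at most $e^{-L}$. Hence $V_k(L)\ge q-e^{-L}-L^2/n$. $\blacksquare$

## 6 Conclusion and Open Problems

We have determined the optimal loss and failure probability of the $\ell$-out-of-$k$ problem, for i.i.d. and random-order arrivals, up to a factor $\exp(o(k/\ln\ln r))$. One quantile query, combined with the observed values, attains the bound. For catching the maximum, we have also found the exact value for every $k$.

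Our result on the competitive ratio is asymptotic. It does not give the exact ratio for small $k$, and it does not improve Harb's i.i.d. guarantees for $k=2,3,4$.

A second question concerns a fixed overbooking factor $r$ with $\ell\to\infty$. It would be interesting to find the optimal exponent in that regime and to decide whether further queries improve it.

## A Related Works

**Prophet Inequality with Multiple Choices.** Assaf and Samuel-Cahn [AS00] achieved the ratio $k/(k+1)$ using $k$ quantiles of the maximum, and Assaf et al. [AGS02] improved the constants. For i.i.d. values, Harb [Har25] obtained the ratios $0.883$, $0.946$ and $0.9816$ for $k=2,3,4$.

Har-Peled et al. [HHL24] also studied a single-choice gambler who may ask an oracle whether the current value exceeds all future ones. They proved that, for the probability of catching the maximum, $k-1$ such calls are equivalent to $k$ choices. Theorem 4.1 therefore also closes their gap for i.i.d. values in the oracle model.

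Related models replace the limit on choices by a cancellation cost [ENNV24] or consider minimization [ABF26].

**Prophet Inequality with Limited Information.** With one query and one choice, Li et al. [LWW22] achieved the ratio $0.6718$, and Feng et al. [FLL+25] later obtained $0.6862$. Without any distributional information, the problem with $k$ choices is a multiple-stopping secretary problem; see [GM66, EFN18] and, for recent work, [GS26].
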